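\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\cchar}{\operatorname{char}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The Dixmier-Moeglin Equivalence]{Laurent polynomials, the
Dixmier-Moeglin Equivalence and polycyclic group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell, Brown and Stafford proved that the group algebra of a
polycyclic-by-finite group satisfies the Dixmier-Moeglin equivalence only if
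the group is nilpotent-by-finite. We give a simpler proof, valid over every
field, which takes place almost entirely inside a commutative Laurent
polynomial ring. Over a non-absolute field the required primitive ideal is
obtained from a congruence, in place of Roseblade's primitivity theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Brown and Stafford \cite[Conjecture~5.5]{BS} suggested that, for a complex
noetherian pointed Hopf algebra, the Dixmier-Moeglin Equivalence (DME) should
be governed by growth. For group algebras this was confirmed by Bell, Brown and
Stafford, in the following form. The terminology is recalled in
$\S$\ref{notation} and Definition~\ref{DMEdefn}.

\begin{theorem}\label{DMEthm}
{\rm(\cite[Theorem~1.2]{BBS}; see Theorem~\ref{main}.)}
For any field $k$ and any polycyclic-by-finite group $G$, these three
conditions are equivalent:
\begin{enumerate}
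\item[(1)] $\GKdim kG<\infty$;
\item[(2)] $kG$ satisfies the DME;
\item[(3)] $G$ is nilpotent-by-finite.
\end{enumerate}
\end{theorem}

Two parts of this statement are classical and, as in \cite{BBS}, we quote them.
The equivalence $(1)\Longleftrightarrow(3)$ is Wolf's theorem \cite{W} that a
polycyclic group has polynomial growth exactly when it is nilpotent-by-finite.
The implication $(3)\Longrightarrow(2)$ comes from work of Zalesskii \cite{Z}
and Lorenz \cite{L}; see \cite[Theorem~5.3]{Be}. In the opposite direction,
Snider \cite{Sn} showed that a polycyclic group which is not
nilpotent-by-finite has non-maximal primitive ideals in its group algebra over
a non-absolute field, and Lorenz \cite{L} gave an example where the DME fails.
The contribution of \cite{BBS} is the implication $(2)\Longrightarrow(3)$, in
the sharp form stated below as Theorem~\ref{main}. That is the result which we
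reprove.

The argument in \cite{BBS} passes to a factor group $\overline G$ with trivial
FC-subgroup. It then invokes theorems of Connell, Formanek and Roseblade to see
that the zero ideal of $k\overline G$ is prime, rational and, for $k$ not
absolute, primitive. To see that this ideal is not locally closed, it proves
that $k\overline G$ is residually simple artinian. In positive characteristic
this step needs $q$-nilpotent subgroups of finite index, their residual
properties, the radical and prime ideals of crossed products, and the
semiprimeness criterion for group algebras.

None of these results is needed here. We take $\overline G$ to be a
\emph{minimal} factor group which is not nilpotent-by-finite. Such a group has a
self-centralising free abelian normal subgroup $A$, and so every non-zero ideal
of $k\overline G$ meets the Laurent polynomial ring $kA$. Rationality is then a
consequence of unique factorisation, and the failure of local closure is a
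consequence of Maschke's Theorem for a finite abelian group, in every
characteristic. This already proves $(2)\Longrightarrow(3)$, and occupies
$\S\S$\ref{minimal}--\ref{rational}. In $\S$\ref{primitive} we obtain a faithful
simple module by evaluating Laurent polynomials at a tuple of distinct primes.

The proof of Theorem~\ref{main} retains one substantial quotation from
\cite{BBS}, namely Roseblade's theorem on simple modules over absolute fields.
It serves only to show that the ideal in Theorem~\ref{main}(ii) is not
primitive, and is not used for $(2)\Longrightarrow(3)$. The origins of the ideas
that we use are recorded in Remarks~\ref{final}.

\subsection{Notation}\label{notation}
The letter $k$ always denotes a field; it is \emph{absolute} when it is
algebraic over a finite field. We write $\mathcal P$ for the class of
polycyclic-by-finite groups. A group $G\in\mathcal P$ has the ascending chain
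condition on subgroups, and $kG$ is noetherian by Hall's theorem
\cite[Corollary~10.2.8]{P}. The Goldie quotient ring of a prime noetherian ring
$R$ is $Q(R)$.

For $g\in G$ and $r\in kG$, put $r^g:=g^{-1}rg$, and let $\supp r$ be the set of
group elements with non-zero coefficient in $r$. Centralisers are written
$\Cent_G(-)$. The \emph{FC-subgroup} $\Delta(G)$ consists of the elements of $G$
having finitely many conjugates. If $A$ is an abelian group then
$A^n:=\{a^n : a\in A\}$.

\section{The Dixmier-Moeglin Equivalence}\label{group}

Our goal in this section is Theorem~\ref{main}. First we recall the properties
involved.

\begin{definition}\label{DMEdefn}
Let $P$ be a prime ideal of a noetherian $k$-algebra $R$.
\begin{itemize}
\item[(i)] $P$ is \emph{rational} if the centre of $Q(R/P)$ is algebraic
over $k$.
\item[(ii)] $P$ is \emph{locally closed} if $\{P\}$ is locally closed in the
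Zariski topology on the prime spectrum. Equivalently, some ideal
$J\supsetneq P$ lies in every prime which strictly contains~$P$.
\item[(iii)] $R$ satisfies the \emph{DME} if its primitive, rational and
locally closed primes coincide.
\end{itemize}
\end{definition}

\subsection{Minimal factor groups}\label{minimal}

\begin{lemma}\label{grouplem}
Suppose that $G\in\mathcal P$ is not nilpotent-by-finite, but that all its
proper factor groups are. Then $\Delta(G)=\{1\}$, and $G$ has a non-trivial
normal subgroup $A$, free abelian of finite rank, with $\Cent_G(A)=A$.
\end{lemma}

\begin{proof}
Suppose that $1\neq x\in\Delta(G)$ and let $M$ be generated by the conjugates of
$x$. Then $K:=\Cent_G(M)$ has finite index in $G$. Now $K\cap M$ is central in
$K$, while $K/(K\cap M)$ embeds in the nilpotent-by-finite group $G/M$. So $K$,
and hence $G$, is nilpotent-by-finite. This contradiction shows that
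$\Delta(G)=\{1\}$.

Let $A$ be a maximal abelian normal subgroup of $G$. As $G$ is infinite and
solvable-by-finite, $A\neq\{1\}$. The torsion subgroup of $A$ is finite and
normal in $G$, so lies in $\Delta(G)$. Thus $A$ is free abelian of finite rank.
Put $C:=\Cent_G(A)$ and define $B$ by
$$B/A\;:=\;(C/A)\cap\Delta(G/A).$$
Since $A$ is central in $B$, the commutator $[x,y]$ of $x,y\in B$ depends only
on the cosets $xA$ and $yA$. These cosets have finitely many conjugates, so
$[x,y]\in\Delta(G)=\{1\}$. Hence $B$ is abelian and normal, and $B=A$.

On the other hand, in a nilpotent-by-finite group every non-trivial normal
subgroup meets the FC-subgroup non-trivially: it is either finite or it meets
the centre of a nilpotent normal subgroup of finite index non-trivially. Applied
to $C/A\triangleleft G/A$, this gives $C=A$.
\end{proof}

\subsection{A rational ideal which is not locally closed}\label{rational}

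Until Theorem~\ref{main}, let $G$ and $A$ be as in Lemma~\ref{grouplem}, and set
$R:=kG$ and $S:=kA$. Being a Laurent polynomial ring, $S$ is a noetherian unique
factorisation domain, with units $\lambda a$ for $\lambda\in k^{\times}$ and
$a\in A$. Moreover $R$ is free over $S$ on both sides.

\begin{lemma}\label{meet}
The centraliser of $A$ in $R$ is $S$, and $I\cap S\neq0$ for each non-zero ideal
$I$ of~$R$.
\end{lemma}

\begin{proof}
Fix a transversal $T$ for $A$ in $G$ with $1\in T$. If $r=\sum_{t\in T}s_tt$
with $s_t\in S$, and $a\in A$, then
$$ar-ra\;=\;\sum_{t\neq1}s_t\,(a-tat^{-1})\,t.$$
Each $t\neq1$ fails to commute with some $a$, and $S$ is a domain, so the first
claim follows. Now take $0\neq r\in I$ whose support meets as few cosets of $A$
as possible. After multiplying on the right by a group element we may assume
that $s_1\neq0$. Then each $ar-ra\in I$ involves fewer cosets, and so is zero.
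Thus $r\in S$.
\end{proof}

\begin{proposition}\label{zero}
The zero ideal of $R$ is prime and rational, but is not locally closed.
\end{proposition}

\begin{proof}
Since $S$ is a domain, Lemma~\ref{meet} shows that $R$ is prime.

Let $z\neq0$ be central in $Q(R)$. Then $\{r\in R: zr\in R\}$ is a non-zero
ideal, so contains some $0\neq w\in S$. The element $u:=zw$ of $R$ commutes with
$A$, whence $u\in S$. Non-zero elements of $S$ are regular in $R$, so
$z=uw^{-1}$, and by cancelling we may take $u$ and $w$ to be coprime in $S$. For
$g\in G$ the equation $z^g=z$ reads $u^gw=uw^g$, so $u^g$ is an associate of
$u$. Therefore $\supp u^g$ is a translate of $\supp u$, and the finite set
$\{ab^{-1}:a,b\in\supp u\}$ is $G$-stable. As $\Delta(G)=\{1\}$, it follows that
$|\supp u|=1$. The same holds for $w$. So $z=\lambda a$ with $\lambda\in k$ and
$a$ central in $G$; that is, $z\in k$.

Finally, suppose that a non-zero ideal $J$ lies in all the non-zero primes of
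$R$, and take $0\neq s\in J\cap S$. Choose a prime number $q\neq\cchar k$ so
large that $\supp s$ maps injectively to $A/A^q$. The image $\overline s$ of $s$
in
$$k(A/A^q)\;\subseteq\;k(G/A^q)$$
is then non-zero. By Maschke's Theorem $k(A/A^q)$ is a product of fields, so
$\overline s$ is not nilpotent. An ideal of $k(G/A^q)$ maximal among those
containing no power of $\overline s$ is prime. Its inverse image in $R$ is a
prime which omits $s$, and which is non-zero because $A^q\neq\{1\}$. This is a
contradiction.
\end{proof}

\subsection{Primitivity}\label{primitive}

\begin{lemma}\label{point}
If $k$ is not absolute, then $S$ has a maximal ideal $\mathfrak m$ which
contains no non-zero $G$-stable ideal of $S$.
\end{lemma}

\begin{proof}
The field $k$ has a subring $D$ isomorphic to $\mathbb Z$ or to
$\mathbb F_p[t]$. Let $e_1,\dots,e_d$ be a basis of $A$, and let
$\pi_1,\dots,\pi_d$ be pairwise non-associate primes of $D$. Define a
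$k$-algebra homomorphism $\chi:S\to k$ by $\chi(e_i)=\pi_i$, and put
$\mathfrak m:=\ker\chi$.

If $\mathfrak m$ fails to have the stated property, choose $\mathfrak p$ maximal
among the non-zero ideals of $S$ which lie in $\mathfrak m$ and have finitely
many $G$-conjugates. Its stabiliser $H$ has finite index in $G$. Now $H$
permutes the finitely many minimal primes over $\mathfrak p$, one of which lies
in $\mathfrak m$; and $H$ stabilises $\bigcap_{h\in H}\mathfrak m^h$. So, by
maximality,
\begin{equation}\label{orbit}
\mathfrak p\textit{ is prime, and }\
\mathfrak p=\{s\in S:\chi(s^h)=0\textit{ for all }h\in H\}.
\end{equation}
Take $0\neq f=\sum_{a\in X}\lambda_aa\in\mathfrak p$ with $X=\supp f$ as small
as possible; note that $|X|\geq2$. For $\emptyset\neq Y\subsetneq X$, the subsum
$f_Y:=\sum_{a\in Y}\lambda_aa$ is not in $\mathfrak p$, and hence neither is the
product of all these subsums. By \eqref{orbit} we can replace $f$ by an
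$H$-conjugate to ensure that $\chi(f_Y)\neq0$ for all such $Y$.

Put $x_a:=\lambda_a\chi(a)$ and $L:=\sum_{a\in X}Dx_a\subseteq k$. This
$D$-module is finitely generated and torsion-free, hence free. So there exists
$n\geq1$ with
\begin{equation}\label{subsum}
\sum_{a\in Y}x_a\;=\;\chi(f_Y)\;\notin\;\pi_i^nL
\qquad\text{whenever }1\leq i\leq d\text{ and }\emptyset\neq Y\subsetneq X.
\end{equation}
Let $N\geq n$ be a common multiple of the orders of the finite groups
$(D/\pi_i^nD)^{\times}$. Then, for $y\in D$,
\begin{equation}\label{euler}
y^N\equiv 0\pmod{\pi_i^n}\ \text{ if }\pi_i\mid y,
\qquad\qquad
y^N\equiv 1\pmod{\pi_i^n}\ \text{ if }\pi_i\nmid y.
\end{equation}

Let $h$ belong to $H_0:=\Cent_H(A/A^N)$, a subgroup of finite index in $G$, and
write $a^h=ab_a^N$ with $b_a\in A$, for $a\in X$. Let $b\in A$ be the
coordinatewise minimum of the $b_a$ with respect to $e_1,\dots,e_d$. Then the
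elements $y_a:=\chi(b_ab^{-1})$ are products of non-negative powers of the
$\pi_i$, no $\pi_i$ divides all of them, and
$$\sum_{a\in X}x_ay_a^N\;=\;\chi(b)^{-N}\chi(f^h)\;=\;0.$$
Fix $i$ and let $Y:=\{a\in X:\pi_i\nmid y_a\}\neq\emptyset$. By \eqref{euler}
the last equation gives $\sum_{a\in Y}x_a\in\pi_i^nL$, so $Y=X$ by
\eqref{subsum}. As this holds for every $i$, we have $b_a=b$, and so $a^h=ab^N$,
for all $a\in X$. Thus, if $a,c\in X$ are distinct, every $h\in H_0$ commutes
with $ac^{-1}$. This contradicts $\Delta(G)=\{1\}$.
\end{proof}

We can now assemble the proof of \cite[Theorem~2.11]{BBS}, which contains the
implication $(2)\Longrightarrow(3)$ of Theorem~\ref{DMEthm}.

\begin{theorem}\label{main}
Let $k$ be any field, and suppose that $G\in\mathcal P$ is not
nilpotent-by-finite. Then $kG$ has a rational prime ideal $P$ which is not
locally closed, so that the DME fails for $kG$. Moreover:
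\begin{enumerate}
\item[(i)] $P$ is primitive when $k$ is not absolute;
\item[(ii)] $P$ is not primitive when $k$ is absolute.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $F\triangleleft G$ maximal such that $G/F$ is not nilpotent-by-finite,
and let $P$ be the kernel of $kG\to k(G/F)$. The properties in question depend
only on $kG/P$. We may therefore assume that $P=0$ and that $G$ is as in
Lemma~\ref{grouplem}. The first assertion is now Proposition~\ref{zero}.

$(i)$ Take $\mathfrak m$ as in Lemma~\ref{point}. Since $R$ is free over $S$,
the right ideal $\mathfrak mR$ is proper. Let $M$ be a maximal right ideal
containing it, so that $M\cap S=\mathfrak m$. The annihilator $I$ of the simple
module $R/M$ lies in $M$, so $I\cap S$ is a $G$-stable ideal of $S$ inside
$\mathfrak m$. Hence $I\cap S=0$, and $I=0$ by Lemma~\ref{meet}.

$(ii)$ Roseblade's theorem \cite{R1}, \cite[Theorem~12.3.7]{P} states that, for
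$k$ absolute and $G\in\mathcal P$, every simple $kG$-module is finite
dimensional over $k$. As $G$ is infinite, no such module is faithful.
\end{proof}

\begin{remarks}\label{final}
$(i)$ The plan of passing to a factor group with trivial FC-subgroup is that of
\cite{BBS}. The existence of such factor groups goes back to McLain and to
Duguid and McLain; see \cite{FV}. Solvable groups which are minimal in the sense
of Lemma~\ref{grouplem} are analysed by Breuillard \cite[$\S$4]{Br}, following
Groves \cite{Gr}, and the lemma is a weak form of that structure theory with a
direct proof. Lemma~\ref{meet} is a standard intersection argument; compare
\cite[$\S$7.4]{P}.

$(ii)$ It is also classical to deduce primitivity from a maximal ideal of $kA$
containing no invariant ideal. For this method, and for the primitivity of
polycyclic group algebras in general, see \cite{P2, L, Do, FP} and
\cite[Theorem~F1]{R2}. The usual tool is Bergman's theorem on invariant ideals
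\cite{Ber}. Lemma~\ref{point} says that the point $(\pi_1,\dots,\pi_d)$ has a
Zariski dense orbit. We claim no novelty for that statement; what we offer is
its proof by means of \eqref{euler}.

$(iii)$ The residual theorem \cite[Lemma~2.4]{BBS} applies to all semiprime
group algebras of groups in $\mathcal P$ and is of independent interest. Our
argument bypasses it and does not recover it.
\end{remarks}

\begin{thebibliography}{BBS}

\bibitem[Be]{Be} J. P. Bell, \emph{On the importance of being primitive},
arXiv:2008.06605.

\bibitem[BBS]{BBS} J. P. Bell, K. A. Brown and J. T. Stafford, \emph{Pointed
Hopf algebras, the Dixmier-Moeglin Equivalence and noetherian group algebras},
arXiv:2507.23730.

\bibitem[Ber]{Ber} G. M. Bergman, \emph{The logarithmic limit-set of an
algebraic variety}, Trans. Amer. Math. Soc. \textbf{157} (1971), 459--469.

\bibitem[Br]{Br} E. Breuillard, \emph{On uniform exponential growth for solvable
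groups}, arXiv:math/0602076.

\bibitem[BS]{BS} K. A. Brown and J. T. Stafford, \emph{The prime spectrum of the
Drinfeld double of the Jordan plane}, arXiv:2301.04428.

\bibitem[Do]{Do} O. I. Domanov, \emph{Primitive group algebras of polycyclic
groups}, Siberian Math. J. \textbf{19} (1978), 25--30.

\bibitem[FP]{FP} D. R. Farkas and D. S. Passman, \emph{Primitive Noetherian
group rings}, Comm. Algebra \textbf{6} (1978), 301--315.

\bibitem[FV]{FV} J. Frisch and P. Vahidi Ferdowsi, \emph{Non-virtually nilpotent
groups have infinite conjugacy class quotients}, arXiv:1803.05064.

\bibitem[Gr]{Gr} J. R. J. Groves, \emph{Soluble groups with every proper
quotient polycyclic}, Illinois J. Math. \textbf{22} (1978), 90--95.

\bibitem[L]{L} M. Lorenz, \emph{Primitive ideals of group algebras of
supersoluble groups}, Math. Ann. \textbf{225} (1977), 115--122.

\bibitem[P]{P} D. S. Passman, \emph{The Algebraic Structure of Group Rings},
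Wiley-Interscience, New York, 1977.

\bibitem[P2]{P2} D. S. Passman, \emph{Primitive group rings}, Pacific J. Math.
\textbf{47} (1973), 499--506.

\bibitem[R1]{R1} J. E. Roseblade, \emph{Group rings of polycyclic groups},
J. Pure Appl. Algebra \textbf{3} (1973), 307--328.

\bibitem[R2]{R2} J. E. Roseblade, \emph{Prime ideals in group rings of
polycyclic groups}, Proc. London Math. Soc. (3) \textbf{36} (1978), 385--447.

\bibitem[Sn]{Sn} R. L. Snider, \emph{Primitive ideals in group rings of
polycyclic groups}, Proc. Amer. Math. Soc. \textbf{57} (1976), 8--10.

\bibitem[W]{W} J. A. Wolf, \emph{Growth of finitely generated solvable groups
and curvature of Riemannian manifolds}, J. Differential Geom. \textbf{2} (1968),
421--446.

\bibitem[Z]{Z} A. E. Zalesskii, \emph{Irreducible representations of finitely
generated nilpotent torsion-free groups}, Math. Notes \textbf{9} (1971),
117--123.

\end{thebibliography}

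\end{document}
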